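# Prediction at the entropy-power bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper determines how much nonlinear prediction can gain over linear prediction. Our main application is to moving averages of independent shocks. Kanter (1979) showed that the ratio of the nonlinear to the linear prediction error is at least the entropy power of the shocks divided by their variance. We prove that this constant is sharp for every shock distribution with finite variance, and that one explicit sequence of moving averages approaches it for all distributions. The main tool is a central limit theorem for predictive distributions in which the variance falls and the entropy does not rise. We then treat general processes. The entropy power of any square integrable stationary ergodic process equals the infimum of its nonlinear prediction error over all-pass filters. For Gaussian processes this is the formula of Kolmogorov and Szegő and, in several dimensions, of Wiener and Masani.

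## 1 Introduction

Linear prediction is governed by the spectrum. By the Kolmogorov–Szegő formula, the error of the best linear forecast is the geometric mean of the spectral density. A filter that changes only the phase of a process, called an all-pass filter, therefore leaves this error unchanged. Nonlinear prediction is different. An all-pass filter turns independent non-Gaussian shocks into an uncorrelated sequence that may be partly predictable. In this paper, we ask how predictable it can become.

The known obstruction is entropy. The prediction error of a process is at least its entropy power, and all-pass filters preserve entropy power. For moving averages this is the inequality of Kanter (1979). Equality is demanding: the conditional distribution of the next observation must be Gaussian, and its variance must not depend on the past. It is not evident that a linear, time-invariant filter of uniform or exponential shocks can come close to this.

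Our first result is that it can. We give explicit finite moving averages along which the ratio of the nonlinear to the linear error converges to Kanter's constant. Their coefficients do not depend on the distribution of the shocks.

The construction repeats one elementary filter. The past output of this filter reveals a discounted sum of future inputs. We follow the conditional distribution of the next observation as the filter is applied at more and more widely separated lags. At each step, neither the entropy nor the variance of this distribution rises. We show that the variance stops falling only at a Gaussian distribution.

We then show that independence of the shocks is inessential. Write $\mathcal E(Y)$ for the nonlinear one-step prediction error and $N(Y)$ for the entropy power. For every square integrable stationary ergodic process in $\mathbb R^d$,

$$
N(Y)=\inf_{U\ \text{all-pass}}\mathcal E(UY).
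$$

No density, mixing condition or higher moment is assumed. The additional difficulty is that the conditional variance may fluctuate slowly over time. We remove these fluctuations by choosing the lags with the help of a multiple ergodic theorem.

### Literature

The closest work is Kanter (1979) and Shepp, Slepian, and Wyner (1980). The first paper proves the lower bound for independent shocks. The second extends it to dependent shocks and computes the best predictors for two-term moving averages. These results leave the question of whether the constant can be improved. We know of no earlier proof of sharpness for any non-Gaussian distribution of finite entropy. Fang, Skoglund, Johansson, Ishii, and Zhu (2019) and Fang and Zhu (2020) give general entropy bounds for prediction and characterize equality by white Gaussian errors. The lower bounds in our paper belong to this literature. Our contribution is the matching upper bound.

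Nonlinearity of the best predictor for processes that are not minimum phase is studied by Rosenblatt (1995, 2000). All-pass filters appear as time series models in Breidt, Davis, and Trindade (2001) and as nonfundamental representations in Lippi and Reichlin (1994). Cascades of all-pass filters with different delays go back to Schroeder (1962). For a Gaussian vector, the equalization of successive prediction errors by an orthogonal map is the geometric mean decomposition of Jiang, Hager, and Li (2005).

Several ideas in the proof have earlier sources. A recursive linear transform followed by successive conditioning is the scheme of channel polarization in Arıkan (2009). Rotating two copies to identify a Gaussian extremizer is the method of Lieb (1990) and Geng and Nair (2014). Our identification of the limit is a random-environment version of the characterizations of the Gaussian law in Pólya (1923) and Kagan, Linnik, and Rao (1973). Joinings along arithmetic progressions are due to Furstenberg (1977). The ergodic theorem that we use is from Leibman (2005), who builds on Host and Kra (2005).

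## 2 Environment

We describe the problem first for moving averages and then for general processes. Logarithms are natural. The differential entropy of a random vector, or of its law, is denoted by $h$. It equals $-\infty$ when there is no density.

### 2.1 Moving averages

Let $\xi_t$ be i.i.d. real shocks with mean zero and variance $\sigma^2\in(0,\infty)$. For a nonzero real polynomial $q$, let $X_t=\sum_j q_j\xi_{t-j}$. The errors of the best predictor and of the best linear predictor are

$$
\mathcal E(X)=\mathbb E\big(X_0-\mathbb E[X_0\mid X_{<0}]\big)^2,
\qquad
\mathcal E_{\rm lin}(X)=\sigma^2\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|q(e^{i\theta})|^2d\theta\Big).
$$

The second expression is the Kolmogorov–Szegő formula. Kanter (1979) proved that

$$
\frac{\mathcal E(X)}{\mathcal E_{\rm lin}(X)}\ \ge\ Q(\xi):=\frac{e^{2h(\xi_0)}}{2\pi e\,\sigma^2}.\tag{1}
$$

### 2.2 Stationary processes

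A *process* is a strictly stationary sequence $Y=(Y_t)_{t\in\mathbb Z}$ in $\mathbb R^d$ with $\mathbb E|Y_0|^2<\infty$. We write $T$ for the time shift and $Y_{1:m}=(Y_1,\dots,Y_m)$. All $\sigma$-fields are completed. The prediction error is

$$
P(Y)=\mathbb E\operatorname{Cov}(Y_0\mid Y_{<0}),\qquad \mathcal E(Y)=(\det P(Y))^{1/d}.
$$

The error of any predictor has a second moment matrix that dominates $P(Y)$ in the positive semidefinite order. The entropy rate and the entropy power are

$$
\bar h(Y)=\lim_m\frac{h(Y_{1:m})}{m}=\inf_m\frac{h(Y_{1:m})}{m},\qquad N(Y)=\frac{e^{2\bar h(Y)/d}}{2\pi e}.
$$

Throughout, $G$ is an independent sequence of i.i.d. standard Gaussian vectors. For $\tau>0$, let

$$
N_{m,\tau}(Y)=\frac1{2\pi e}\exp\Big(\frac{2}{md}\,h(Y_{1:m}+\sqrt\tau\,G_{1:m})\Big).
$$

Adding independent noise raises entropy. Relative entropy with respect to the standard Gaussian law is weakly lower semicontinuous. Hence $h(Y_{1:m}+\sqrt\tau G_{1:m})\to h(Y_{1:m})$ as $\tau\downarrow0$, and

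$$
N(Y)=\inf_{m\ge1,\ \tau>0}N_{m,\tau}(Y).\tag{2}
$$

A *filter* is a series $U(z)=\sum_{j\in\mathbb Z}u_jz^j$ with real, absolutely summable coefficients. It acts by $(UY)_t=\sum_ju_jY_{t-j}$. It is *all-pass* if $|U|=1$ on the unit circle. An all-pass filter has the inverse $U(1/z)$. It preserves the matrix $\mathbb E\,Y_0Y_0^\top$ of every process, and it preserves the law of $G$.

The first lemma is the known lower bound.

**Lemma 1 (Lower bound).** *For every process $Y$ and every all-pass filter $U$, we have $\mathcal E(UY)\ge N(UY)=N(Y)$.*

*Proof.* See Section 8.1. ∎

The second lemma converts a forecast of a block into a one-step forecast.

**Lemma 2 (From blocks to one step).** *Let $\varepsilon$ be a process and let $C$ be the second moment matrix of $\varepsilon_{1:m}$. There are $d\times d$ matrices $A_1,\dots,A_{m-1}$ such that the second moment matrix of $\varepsilon_0-\sum_iA_i\varepsilon_{-i}$ has determinant at most $(\det C)^{1/m}$.*

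*Proof.* Subtract from each $\varepsilon_j$ its least squares projection on $\varepsilon_1,\dots,\varepsilon_{j-1}$. This change of variables has determinant one and makes $C$ block diagonal. Take the block with the smallest determinant and use stationarity. ∎

## 3 Moving averages and mixing processes

This section proves that (1) is sharp. Section 3.1 introduces the elementary filter and Section 3.2 develops the main tool. Sections 3.3 and 3.4 construct the filters, and Section 3.5 returns to moving averages.

### 3.1 The elementary filter

Let $a=2^{-1/2}$. For a lag $L\ge1$, define the discounted sum of future inputs $R$ and the output $X=B_LY$ by

$$
R_t=\sum_{k\ge0}a^{k+1}Y_{t+kL}=a(Y_t+R_{t+L}),\qquad X_t=a(Y_t-R_{t+L}).\tag{3}
$$

Thus $X_t=\sum_{k\ge0}\beta_kY_{t+kL}$, where $\beta_0=a$ and $\beta_k=-a^{k+1}$ for $k\ge1$. The filter is all-pass because

$$
B_L(z)=\frac{a-z^{-L}}{1-az^{-L}}.
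$$

The sequences $(\beta_k)_{k\ge0}$ and $(a^{k+1})_{k\ge0}$ are orthonormal in $\ell^2$.

The map $(Y_t,R_{t+L})\mapsto(R_t,X_t)$ is orthogonal. Inverting it gives $Y_t=a(R_t+X_t)$ and $R_{t+L}=a(R_t-X_t)$. Iterating the second equation, we obtain

$$
R_t=-\sum_{k\ge1}a^kX_{t-kL},\qquad Y_t=\sum_{k\ge0}\beta_kX_{t-kL}.\tag{4}
$$

An observer of $X_{<0}$ therefore knows $Y_{<0}$ and also knows $R_t$ for all $t<L$.

Let $\mathcal U$ be the set of finite products of the filters $B_L$, including the identity. By (4),

$$
\sigma(Y_{<t})\subset\sigma((UY)_{<t})\qquad\text{for all }U\in\mathcal U.\tag{5}
$$

### 3.2 Dynamics of the predictive law

Let $\mathcal P_2(\mathbb R^D)$ be the space of probability measures with a finite second moment, with the quadratic Wasserstein metric. Write $\Sigma(\nu)$ for the covariance matrix of $\nu$, and set

$$
\chi(\nu)=\frac{\Sigma(\nu)}{1+|\Sigma(\nu)|},
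$$

where matrices carry the Euclidean norm. The function $\chi$ is bounded and continuous, and it determines $\Sigma$.

A *predictive law* is a random element $\nu$ of $\mathcal P_2(\mathbb R^D)$ with $\mathbb E\int|y|^2d\nu<\infty$. It is *$\tau$-smooth* if, almost surely, its characteristic function is bounded in modulus by $e^{-\tau|u|^2/2}$. By Fourier inversion it then has a density bounded by $(2\pi\tau)^{-D/2}$, and $\mathbb Eh(\nu)$ is finite.

Let $\boldsymbol\nu=(\nu^k)_{k\ge0}$ be a stationary sequence of predictive laws. Given $\boldsymbol\nu$, draw independent vectors $\eta^k$ with laws $\nu^k$. In parallel with (3), set

$$
r^j=\sum_{k\ge0}a^{k+1}\eta^{j+k},\qquad x=a(\eta^0-r^1)=\sum_{k\ge0}\beta_k\eta^k.\tag{6}
$$

**Definition 1 (Successor).** A predictive law $\nu'$ is a *$\delta$-successor* of $\nu$ if there is a construction (6) with the following properties:

1. $\nu^0$ has the distribution of $\nu$.
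2. $\mathbb E\langle\chi(\nu^0),\chi(\nu^1)\rangle\le|\mathbb E\chi(\nu^0)|^2+\delta$.
3. $\nu'$ has the distribution of the conditional law of $x$ given some $\sigma$-field that contains $\sigma(r^0,\boldsymbol\nu)$.

The gain from observing the discounted sum is

$$
\Gamma=\mathbb E\big|\mathbb E[x\mid r^0,\boldsymbol\nu]-\mathbb E[x\mid\boldsymbol\nu]\big|^2.
$$

**Lemma 3 (Entropy and variance).** *If $\nu$ is $\tau$-smooth and $\nu'$ is a successor of $\nu$, then*

$$
\mathbb Eh(\nu')\le\mathbb Eh(\nu),\qquad \mathbb E\operatorname{tr}\Sigma(\nu')\le\mathbb E\operatorname{tr}\Sigma(\nu)-\Gamma.
$$

*Proof.* The pair $(r^0,x)$ is an orthogonal image of $(\eta^0,r^1)$, and the last two vectors are independent given $\boldsymbol\nu$. Therefore

$$
h(r^0\mid\boldsymbol\nu)+h(x\mid r^0,\boldsymbol\nu)=\mathbb Eh(\nu^0)+h(r^1\mid\boldsymbol\nu).
$$

The conditional law of $r^j$ is a fixed function of $(\nu^k)_{k\ge j}$, and it is $\tau$-smooth. By stationarity, $h(r^0\mid\boldsymbol\nu)$ and $h(r^1\mid\boldsymbol\nu)$ are equal and finite. Hence $h(x\mid r^0,\boldsymbol\nu)=\mathbb Eh(\nu)$.

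Since $\sum\beta_k^2=1$, we have $\mathbb E|x-\mathbb E[x\mid\boldsymbol\nu]|^2=\mathbb E\operatorname{tr}\Sigma(\nu)$. Conditioning on $r^0$ lowers this by $\Gamma$. Further conditioning raises neither the entropy nor the mean square error. ∎

The next proposition is the main tool of the paper. It says that the variance keeps falling until it reaches the level permitted by entropy.

**Proposition 1 (Central limit theorem for predictive laws).** *Let $\nu_0,\nu_1,\dots$ be $\tau$-smooth predictive laws for a fixed $\tau>0$. Suppose that $\nu_{n+1}$ is a $\delta_n$-successor of $\nu_n$, where $\delta_n\to0$, and that $|y|^2$ is uniformly integrable under the mean measures $\mathbb E\nu_n$. Then every limit in distribution of the centered laws $\nu_n$ along a subsequence is a nonrandom Gaussian law, and*

$$
\limsup_{n\to\infty}\ \tfrac12\log\det\big(2\pi e\,\mathbb E\Sigma(\nu_n)\big)\le\mathbb Eh(\nu_0).
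$$

*Proof.* See Section 8.2. ∎

### 3.3 Filtering independent copies

We first consider an idealized setting in which different lags act in different directions of a lattice. Let $(Y^k)_{k\in\mathbb Z^p}$ be independent copies of a process $Y$, and let

$$
X^k_t=\sum_{l_1,\dots,l_p\ge0}\beta_{l_1}\cdots\beta_{l_p}\,Y^{k+l}_t.\tag{7}
$$

Order $\mathbb Z^p$ lexicographically, and set

$$
\mathcal H_p=\sigma(X^k_t:\ k<0,\ t\in\mathbb Z),\qquad C_p=\mathbb E\operatorname{Cov}(X^0_{1:m}\mid\mathcal H_p).
$$

**Lemma 4 (Independent copies).** *For all $m\ge1$ and $\tau>0$, we have $\limsup_{p\to\infty}(\det C_p)^{1/(md)}\le N_{m,\tau}(Y)$.*

*Proof.* We may assume that $Y$ is centered. Replace $Y$ by $Y+\sqrt\tau G$. This can only increase $C_p$, as is seen by conditioning in addition on all of the Gaussian noise.

Let $\nu_p$ be the conditional law of $X^0_{1:m}$ given $\mathcal H_p$. In particular, $\nu_0$ is the law of $Y_{1:m}+\sqrt\tau G_{1:m}$. The filtered Gaussian field is again i.i.d., so $\nu_p$ is $\tau$-smooth.

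The vector $X^0_{1:m}$ is a sum of i.i.d. centered vectors with coefficients of $\ell^2$ norm one. Split each vector into a bounded centered part and a centered remainder that is small in $L^2$. The first sum has a bounded fourth moment and the second is small in $L^2$, uniformly in $p$. This gives uniform integrability.

We now check that $\nu_{p+1}$ is a $0$-successor of $\nu_p$. Write the points of $\mathbb Z^{p+1}$ as $(k,j)$, and filter first in the coordinates $k$. This produces independent copies of the field (7), indexed by $j$. Let $\eta^j$ be the block $X^0_{1:m}$ of copy $j$, and let $\nu^j$ be its conditional law given the lexicographic past of that copy. The $\nu^j$ are i.i.d. with the distribution of $\nu_p$.

Filtering in $j$ produces the vector $x$ of (6) at the origin. By (4), the outputs at $(k,j)$ with $k<0$ determine the lexicographic past of every copy, and the outputs at $(0,j)$ with $j<0$ determine $r^0$. Thus $\mathcal H_{p+1}\supset\sigma(r^0,\boldsymbol\nu)$. Proposition 1 with $D=md$ completes the proof. ∎

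### 3.4 An explicit sequence of filters

A process is *mixing of all orders* if, for every $K$, the joint law of $(T^{t_1}Y,\dots,T^{t_K}Y)$ converges weakly to the product law as $\min_{i\ne j}|t_i-t_j|\to\infty$. For such a process, widely separated lags imitate the directions of the lattice. Let

$$
U_n=\prod_{j=1}^nB_{n^{2j}}.
$$

We need a bound on the tails of such products. Let $V(z)=\sum_{i\ge0}v_iz^{-i}$ be a product of at most $n$ elementary filters with lags at most $\ell$. The constant $c=\sum_k|\beta_k|(5/4)^k$ is finite and exceeds one. Weighted $\ell^1$ norms are submultiplicative, so $\sum_i|v_i|(5/4)^{i/\ell}\le c^n$. Hence

$$
\sum_{i>n^2\ell/2}|v_i|\le c^n(4/5)^{n^2/2}\longrightarrow0.\tag{8}
$$

**Theorem 1 (Universal filters).** *If $Y$ is mixing of all orders, then $\mathcal E(U_nY)\to N(Y)$. Moreover, if $\tilde X^n$ is jointly stationary with $Y$ and $\mathbb E|\tilde X^n_0-(U_nY)_0|^2\to0$, then $\limsup_n\mathcal E(\tilde X^n)\le N(Y)$.*

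*Proof.* By Lemma 1 it suffices to prove the second statement. Fix $\gamma>N(Y)$.

*Step 1: a predictor on the lattice.* By (2) and Lemma 4, there are $m$ and $p\ge1$ with $\det C_p<\gamma^{md}$. Approximate $\mathbb E[X^0_0\mid\mathcal H_p]$ in $L^2$ by a bounded Lipschitz function $F$ of finitely many variables $X^k_s$, $(k,s)\in J$, all with $k<0$. Put

$$
\varepsilon_t=X^0_t-F\big((X^k_{s+t})_{(k,s)\in J}\big).
$$

The $\sigma$-field $\mathcal H_p$ is invariant under the time shift. For a good enough approximation, the second moment matrix of $\varepsilon_{1:m}$ therefore has determinant below $\gamma^{md}$. Lemma 2 gives a matrix polynomial $A(z)=I-\sum_{i\ge1}A_iz^i$ such that the second moment matrix $C$ of $(A\varepsilon)_0$ satisfies $\det C<\gamma^d$.

*Step 2: embedding the lattice.* For $n>p$, write $U_n=V_nW_n$, where $W_n$ contains the $p$ largest lags $L_1>\dots>L_p$. Let $k\cdot L=\sum_ik_iL_i$. For distinct $k,k'\in\mathbb Z^p$ we have $|k\cdot L-k'\cdot L|\to\infty$ as $n\to\infty$.

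By mixing and summability of $\beta$, the field $\big((W_nY)_{k\cdot L+t}\big)_{k,t}$ converges in law to (7). Its squares are uniformly integrable, because each entry is a fixed summable combination of vectors distributed as $Y_0$.

For a process $Z$, define

$$
F_n(Z)_t=F\big((Z_{k\cdot L+s+t})_{(k,s)\in J}\big),
$$

and let $\varepsilon^n=W_nY-F_n(W_nY)$. The second moment matrix of $(A\varepsilon^n)_0$ converges to $C$. For large $n$, every $(k,s)\in J$ satisfies $k\cdot L\le-L_p$. Thus $F_n(Z)_t$ depends only on values of $Z$ before time $t-L_p/2$.

*Step 3: the remaining lags.* The lags of $V_n$ are at most $L_p/n^2$. Let $V_n^\circ$ retain the terms $v_iz^{-i}$ of $V_n$ with $i\le L_p/2$. By (8), the coefficients of $V_n-V_n^\circ$ tend to zero in $\ell^1$. Define

$$
\mathcal R_n(Z)=A\big(Z-V_n^\circ F_n(V_n^{-1}Z)\big).
$$

By (4), the filter $V_n^{-1}$ uses only current and past values. Hence $\mathcal R_n(Z)_0$ equals $Z_0$ minus a function of $Z_{<0}$, and so it is the error of a predictor.

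Since $F$ is bounded and the scalar filter $V_n$ commutes with $A$,

$$
\mathcal R_n(U_nY)_0=(V_nA\varepsilon^n)_0+o(1)\quad\text{in }L^2.
$$

The filter $V_n$ is all-pass, so the second moment matrix of this error converges to $C$.

Finally, $F$ is Lipschitz, $V_n^{-1}$ is all-pass, and $|V_n^\circ|\le2$ on the circle for large $n$. For jointly stationary $Z$ and $\tilde Z$ it follows that

$$
\|\mathcal R_n(Z)_0-\mathcal R_n(\tilde Z)_0\|_2\le c'\|Z_0-\tilde Z_0\|_2,
$$

with $c'$ independent of $n$. The second moment matrix of $\mathcal R_n(\tilde X^n)_0$ therefore also converges to $C$. This gives $\limsup_n\mathcal E(\tilde X^n)\le\gamma$. ∎

### 3.5 Sharpness of Kanter's bound

It remains to truncate the filters. Write $U_n(z)=\sum_{i\ge0}u_{n,i}z^{-i}$, let $K_n=n^{2n+2}$, and set

$$
q_n(z)=\sum_{i=0}^{K_n}u_{n,i}\,z^{K_n-i}.
$$

**Theorem 2 (Kanter's constant is sharp).** *For every i.i.d. real sequence $\xi$ with mean zero and finite positive variance,*

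$$
\inf_q\frac{\mathcal E(q\xi)}{\mathcal E_{\rm lin}(q\xi)}=\lim_{n\to\infty}\frac{\mathcal E(q_n\xi)}{\mathcal E_{\rm lin}(q_n\xi)}=Q(\xi),
$$

*where the infimum is over nonzero real polynomials.*

*Proof.* By (8), the coefficients of $z^{-K_n}q_n-U_n$ tend to zero in $\ell^1$. Hence $|q_n|\to1$ uniformly on the circle, and $\mathcal E_{\rm lin}(q_n\xi)\to\sigma^2$. A time shift does not change the prediction error, so Theorem 1 gives $\limsup_n\mathcal E(q_n\xi)\le N(\xi)=\sigma^2Q(\xi)$. The reverse inequality is (1). ∎

## 4 General ergodic processes

Distant parts of an ergodic process need not be nearly independent. They are, however, nearly independent given the remote past. We treat the remote past as side information and choose one lag at a time. Throughout this section, $m\ge1$ and $\tau>0$ are fixed and $D=md$.

### 4.1 Sources with side information

**Definition 2 (Source).** A *source* is a stationary ergodic sequence $(Z_t,G_t,S_t)$ in which $Z$ is a process, $S_t$ takes values in a Polish space, and $G$ is i.i.d. standard Gaussian and independent of $(Z,S)$. Its signal is $Y=Z+\sqrt\tau G$. We denote the source by $(Y,S)$.

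The forecaster knows the whole path of $S$. We define

$$
\mathcal E(Y\mid S)=\big(\det\mathbb E\operatorname{Cov}(Y_0\mid Y_{<0},S)\big)^{1/d},\qquad \Phi(Y\mid S)=\inf_{U\in\mathcal U}\mathcal E(UY\mid S).
$$

The tails of the filtered signals are measured by

$$
\Delta_Y(b)=\sup_{U\in\mathcal U}\mathbb E\big(|(UY)_0|^2-b\big)^+.
$$

Let $\mathcal G_s=\sigma(Y_{\le s},S)$ and $\mathcal T=\bigcap_s\mathcal G_s$. The $\sigma$-field $\mathcal T$ is shift invariant. By (5),

$$
\mathcal T\subset\sigma\big((UY)_{<0},S\big)\qquad\text{for all }U\in\mathcal U.\tag{9}
$$

The *predictive law of the source* is the conditional law $\nu$ of $Y_{1:m}$ given $\mathcal T$. The zero–one law for $G$, applied conditionally on $(Z,S)$, gives $\mathcal T\subset\sigma(Z,S)$. Hence $\nu$ is a function of $(Z,S)$ and is $\tau$-smooth.

Apply Lemma 2 to $\varepsilon_t=Y_t-\mathbb E[Y_t\mid\mathcal T]$. By (9), the resulting combination is the error of a predictor of $Y_0$ based on $(Y_{<0},S)$. Therefore

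$$
\Phi(Y\mid S)\le\mathcal E(Y\mid S)\le\big(\det\mathbb E\Sigma(\nu)\big)^{1/D}.\tag{10}
$$

### 4.2 The choice of the lag

To iterate, we need the limit of a long lag to remain ergodic. The following lemma provides such lags.

**Lemma 5 (Ergodic limits).** *Let $\omega$ be a two-sided stationary ergodic sequence with values in a Polish space, and let $\Lambda\subset\mathbb N$ have positive lower density. There are $L_i\in\Lambda$ with $L_i\to\infty$ such that $(T^{kL_i}\omega)_{k\ge0}$ converges in law to a family $(\omega^k)_{k\ge0}$ that is ergodic under the simultaneous time shift of all the $\omega^k$.*

*Proof.* See Section 8.3. ∎

### 4.3 One step of the construction

**Proposition 2 (Successor source).** *Let $(Y,S)$ be a source with predictive law $\nu$, and let $\delta>0$. There is a source $(Y',S')$ whose predictive law is a $\delta$-successor of $\nu$ and for which*

$$
\Phi(Y\mid S)\le\Phi(Y'\mid S'),\qquad\Delta_{Y'}\le\Delta_Y.
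$$

*Proof.* *Step 1: the limit family.* By the mean ergodic theorem, the bounded sequence $\mathbb E\langle\chi(\nu),\chi(\nu)\circ T^L\rangle$ has Cesàro limit $|\mathbb E\chi(\nu)|^2$. The set $\Lambda$ of lags at which it is at most $|\mathbb E\chi(\nu)|^2+\delta$ therefore has positive lower density.

Apply Lemma 5 to $\omega_t=(Z_t,G_t,S_t,\nu\circ T^t)$. Denote the limit by $(Z^k_t,G^k_t,S^k_t,\nu^k_t)$, and let $Y^k=Z^k+\sqrt\tau G^k$. The limit is stationary in $k$, and it is stationary and ergodic in $t$. The $G^k_t$ are i.i.d. and independent of the other three components.

*Step 2: conditional independence.* Put $\nu^k=\nu^k_0$ and $\eta^k=Y^k_{1:m}$. We claim that, given $\boldsymbol\nu=(\nu^k)$, the $\eta^k$ are independent with laws $\nu^k$. It suffices to show, for every $K$ and all bounded continuous $g,f_0,\dots,f_K$, that

$$
\mathbb E\Big[g(\nu^0,\dots,\nu^K)\prod_{k=0}^Kf_k(\eta^k)\Big]=\mathbb E\Big[g(\nu^0,\dots,\nu^K)\prod_{k=0}^K\int f_k\,d\nu^k\Big].\tag{11}
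$$

Consider the left side at a finite lag $L$. All factors except $f_K(\eta^K)$ are $\mathcal G_{(K-1)L+m}$-measurable. That factor may thus be replaced by

$$
\mathbb E[f_K(Y_{1:m})\mid\mathcal G_{m-L}]\circ T^{KL}.
$$

By reverse martingale convergence, this differs from $(\int f_K\,d\nu)\circ T^{KL}$ by $o(1)$ in $L^1$. The latter variable is $\mathcal T$-measurable, so the argument can be repeated for $K-1,\dots,0$. Letting $L=L_i\to\infty$ proves (11).

*Step 3: the new source.* Define

$$
Z'=\sum_k\beta_kZ^k,\quad G'=\sum_k\beta_kG^k,\quad R=\sum_ka^{k+1}Y^k,\quad S'_t=\big(R_t,(S^k_t,\nu^k_t)_{k\ge0}\big).
$$

These sequences are a factor of an ergodic family and so are jointly ergodic. Since $(\beta_k)$ and $(a^{k+1})$ are orthonormal, $G'$ is i.i.d. standard Gaussian and independent of $(Z',S')$. We have therefore defined a source.

Its signal satisfies $Y'_{1:m}=x$, and $R_{1:m}=r^0$, in the notation of (6). Its remote past contains $\sigma(S')$ and hence $\sigma(r^0,\boldsymbol\nu)$. By Step 2 and the choice of $\Lambda$, its predictive law is a $\delta$-successor of $\nu$.

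*Step 4: return to finite lags.* At a finite lag $L$, the formulas of Step 3 give the signal $B_LY$, the discounted sum (3), and a sequence $S^{(L)}$. Fix $V\in\mathcal U$. All coefficients are summable, so along $L=L_i$,

$$
(VB_LY,\ S^{(L)})\longrightarrow(VY',\ S')\quad\text{in law},
$$

and the variables $|(VB_LY)_0|^2$ are uniformly integrable. Since $VB_L\in\mathcal U$, this gives $\Delta_{Y'}\le\Delta_Y$.

Approximate the best predictor of $(VY')_0$ in $L^2$ by a bounded continuous function of $(VY')_t$, $-n\le t<0$, and $S'_t$, $|t|\le n$. Use the same function at a finite lag $L>n$. Its arguments are measurable with respect to $\sigma((VB_LY)_{<0},S)$. For $R_t$ this follows from (4) and (5). The other components of $S^{(L)}_t$ are $\mathcal T$-measurable, and (9) applies.

The second moment matrices of the errors converge along $L_i$. As the approximation is arbitrary,

$$
\Phi(Y\mid S)\le\limsup_i\mathcal E(VB_{L_i}Y\mid S)\le\mathcal E(VY'\mid S').
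$$

Taking the infimum over $V$ completes the proof. ∎

### 4.4 The formula for entropy power

The last ingredient controls the tails of the initial source.

**Lemma 6 (Uniform integrability).** *Let $Y$ be a process and let $\bar Y_t=\mathbb E[Y_t\mid\bigcap_s\sigma(Y_{\le s})]$. The variables $|(U(Y-\bar Y))_0|^2$, $U\in\mathcal U$, are uniformly integrable.*

*Proof.* See Section 8.4. ∎

Combining these results gives the main theorem.

**Theorem 3 (Entropy power as a prediction error).** *For every square integrable stationary ergodic process $Y$ in $\mathbb R^d$,*

$$
N(Y)=\inf_{U\ \text{all-pass}}\mathcal E(UY)=\inf_{U\in\mathcal U}\mathcal E(UY).
$$

*Proof.* By Lemma 1 and (2), it suffices to show that $\inf_{U\in\mathcal U}\mathcal E(UY)\le N_{m,\tau}(Y)$.

Start from the source with signal $Y^{(0)}=Y-\bar Y+\sqrt\tau G$ and side information $S^{(0)}=\bar Y$. It is ergodic because the product of an ergodic sequence and an independent i.i.d. sequence is ergodic.

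Let $U\in\mathcal U$. By (5), the $\sigma$-field $\sigma((UY)_{<0},G)$ contains $\sigma((UY^{(0)})_{<0},S^{(0)})$. Given the larger $\sigma$-field, the expected conditional covariance of $(UY^{(0)})_0$ is $P(UY)$. Hence

$$
\inf_{U\in\mathcal U}\mathcal E(UY)\le\Phi(Y^{(0)}\mid S^{(0)}).
$$

The predictive law $\nu_0$ of this source satisfies

$$
\mathbb Eh(\nu_0)\le h(Y^{(0)}_{1:m}\mid\bar Y)\le h(Y_{1:m}+\sqrt\tau G_{1:m}).
$$

By Lemma 6, $\Delta_{Y^{(0)}}(b)\to0$ as $b\to\infty$.

Apply Proposition 2 repeatedly with $\delta_n=1/(n+1)$. This gives sources $(Y^{(n)},S^{(n)})$ with $\tau$-smooth predictive laws $\nu_n$. Since $\Delta_{Y^{(n)}}\le\Delta_{Y^{(0)}}$, the variables $|Y^{(n)}_{1:m}|^2$ are uniformly integrable. By (10),

$$
\Phi(Y^{(0)}\mid S^{(0)})\le\Phi(Y^{(n)}\mid S^{(n)})\le\big(\det\mathbb E\Sigma(\nu_n)\big)^{1/D}.
$$

By Proposition 1, the upper limit of the right side is at most $N_{m,\tau}(Y)$. ∎

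## 5 Examples

### 5.1 Gaussian processes

If $Y$ is centered Gaussian, then $UY$ has the law of $Y$ for every all-pass $U$. The infimum in Theorem 3 is over a constant. With the spectral expression for the Gaussian entropy rate, the theorem is the formula of Kolmogorov (1941) for $d=1$ and of Wiener and Masani (1957) for general $d$.

### 5.2 Independent shocks

Theorem 2 gives the exact infimum of the ratio of the nonlinear to the linear error.

| Centered shocks | Infimum of the ratio |
|---|---|
| Gaussian | $1$ |
| Laplace | $e/\pi\approx0.865$ |
| Uniform | $6/(\pi e)\approx0.703$ |
| Exponential | $e/(2\pi)\approx0.433$ |
| Any law without a density | $0$ |

### 5.3 The distribution of the forecast errors

Suppose that $\bar h(Y)$ is finite, and let $X=UY$ for an all-pass $U$. Consider the conditional law of the forecast error given $X_{<0}$. Its expected relative entropy with respect to the Gaussian law $\mathcal N(0,P(X))$ is

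$$
\tfrac12\log\det\big(2\pi eP(X)\big)-h(X_0\mid X_{<0})=\frac d2\log\frac{\mathcal E(X)}{N(Y)}.
$$

Along any minimizing sequence in Theorem 3 this tends to zero. The forecast errors thus become Gaussian and independent of the entire past, in the sense of relative entropy.

### 5.4 A signal in Gaussian noise

Let $Z$ be a real ergodic process, and let $I=\bar h(Z+G)-\bar h(G)$ be the mutual information rate between $Z$ and $Z+G$. Since $UG$ has the law of $G$, Theorem 3 applied to $Z+G$ gives

$$
I=\frac12\log\Big(1+\inf_{U\ \text{all-pass}}\mathbb E\operatorname{Var}\big((UZ)_0\mid(UZ+G)_{<0}\big)\Big).
$$

This is a discrete-time counterpart of the identity of Duncan (1970) between information and causal estimation error.

## 6 Discussion

### 6.1 Why is ergodicity needed?

Let $Y_t=\rho\,G_t$, where $\rho$ is drawn once and equals $1$ or $2$ with equal probability. Every all-pass filter preserves the law of $Y$, and the past reveals $\rho$. Thus $\mathcal E(UY)=5/2$ for all $U$, while $N(Y)=2$. A filter can equalize conditional variances over time, but it cannot equalize them across ergodic components. Lemma 5 prevents such components from appearing in the limit of long lags.

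### 6.2 Relationship to the entropic central limit theorem

In the central limit theorem of Barron (1986), the variance is fixed and the entropy rises to the Gaussian value. In Proposition 1 the gap closes from the other side. Each rotation produces two variables, and the forecaster observes one of them. This keeps the entropy from rising and lets the variance fall.

### 6.3 Relationship to the entropy power inequality

The proof does not use the entropy power inequality of Shannon (1948) and Stam (1959), and it gives that inequality a forecasting interpretation. Let $Y$ and $Y'$ be independent i.i.d. sequences. Observing both pasts is at least as informative as observing their sum, so

$$
P(U(Y+Y'))\ge P(UY)+P(UY').
$$

Minkowski's determinant inequality and Theorem 3 then give $N(Y+Y')\ge N(Y)+N(Y')$.

### 6.4 The order of the filters

The moving averages in Theorem 2 have very high order. Our proof uses compactness and gives no rate of convergence. It does not determine the best ratio at a fixed order.

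## 7 Conclusion

Entropy is the only limit on the predictability that a change of phase can create in an ergodic process. Three ingredients give this result. The first is a filter whose past reveals a discounted sum of future inputs. The second is a central limit theorem for the resulting predictive laws. The third is a choice of lags that preserves ergodicity. For independent shocks the lags are explicit, and they show that Kanter's bound cannot be improved for any shock distribution.

## 8 Appendix

### 8.1 Proof of Lemma 1

Let $X$ be a process with $\bar h(X)>-\infty$, and let $P_j=\mathbb E\operatorname{Cov}(X_0\mid X_{-j},\dots,X_{-1})$. The chain rule and the Gaussian maximum entropy bound give

$$
h(X_{1:n})\le\sum_{j=0}^{n-1}\tfrac12\log\det(2\pi eP_j).
$$

By martingale convergence, $P_j\to P(X)$. Hence $N(X)\le\mathcal E(X)$. This is trivial when $\bar h(X)=-\infty$.

Now let $X=UY$. Since $U^{-1}$ is also all-pass, it remains to show that $N(X)\le N(Y)$. For a random vector $y$ and an independent standard Gaussian vector $g$, let

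$$
I_\tau(y)=I(y;y+\sqrt\tau g)=h(y+\sqrt\tau g)-h(\sqrt\tau g).
$$

We use three inequalities:

$$
I_{\tau+\tau'}(y+w)\le I_\tau(y)+I_{\tau'}(w),\qquad I_\tau(Hy)\le I_\tau(y)\ \text{ if }\|H\|\le1,\qquad I_{\tau'}(w)\le\frac{\mathbb E|w|^2}{2\tau'}.
$$

The first follows from data processing after observing $y$ and $w$ with separate independent noises. The second follows by applying $H$ to the observation and adding independent Gaussian noise with covariance $\tau(I-HH^\top)$. The third follows from the maximum entropy bound.

Write $X_{1:n}=HY_{1:n}+w$, where $H$ is the finite Toeplitz section of $U$. Then $\|H\|\le1$, and $\mathbb E|w|^2=o(n)$ because the coefficients of $U$ are summable. Therefore

$$
h(X_{1:n})\le h(X_{1:n}+\sqrt{\tau+\tau'}\,g)\le h(Y_{1:n}+\sqrt\tau g)+\frac{nd}2\log\Big(1+\frac{\tau'}\tau\Big)+o(n).
$$

Let $n\to\infty$ along multiples of $m$, use subadditivity of entropy, and then let $\tau'\downarrow0$. This gives $N(X)\le N_{m,\tau}(Y)$, and (2) completes the proof. ∎

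### 8.2 Proof of Proposition 1

Let $\boldsymbol\nu_n=(\nu^k_n)_k$ be the stationary sequence that leads from $\nu_n$ to $\nu_{n+1}$, and let $\Gamma_n$ be its gain. By Lemma 3,

$$
\mathbb Eh(\nu_n)\le\mathbb Eh(\nu_0),\qquad\sum_n\Gamma_n\le\mathbb E\operatorname{tr}\Sigma(\nu_0).
$$

In particular, $\Gamma_n\to0$.

*Step 1: compactness.* Center each $\nu_n^k$ at its mean. This changes neither entropies, covariances, smoothness nor gains. Uniform integrability is also preserved, because

$$
|\eta-\mathbb E[\eta\mid\nu]|^2\le2|\eta|^2+2\mathbb E[|\eta|^2\mid\nu].
$$

By the de la Vallée-Poussin criterion, there is a continuous superlinear $\Psi\ge0$ with $\sup_n\mathbb E\int\Psi(|y|^2)d\nu^0_n<\infty$. The sets $\{\nu:\int\Psi(|y|^2)d\nu\le b\}$ are compact in $\mathcal P_2$. By Markov's inequality, the laws of $\boldsymbol\nu_n$ are tight on $\mathcal P_2^{\mathbb N}$.

Consider any subsequence along which $\boldsymbol\nu_n$ converges in law to a limit $\boldsymbol\nu$. The limit is a stationary sequence of centered $\tau$-smooth predictive laws. It suffices to prove both conclusions along this subsequence.

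*Step 2: the limit has zero regression.* Let $\varphi_k$ and $\psi_k$ be the conditional characteristic functions of $\eta^k$ and $r^k$ in (6). They are almost surely continuously differentiable. For $u\in\mathbb R^D$, define

$$
J(u)=\mathbb E\big[(\eta^0-r^1)e^{i\langle u,\eta^0+r^1\rangle}\mid\boldsymbol\nu\big]=-i(\psi_1\nabla\varphi_0-\varphi_0\nabla\psi_1)(u).
$$

Let $J_n(u)$ be the same quantity for $\boldsymbol\nu_n$. Since $\eta^0-r^1=\sqrt2\,x$ and $\eta^0+r^1=\sqrt2\,r^0$, conditioning on $r^0$ gives

$$
\mathbb E|J_n(u)|\le\sqrt{2\Gamma_n}.
$$

Replace $r^1$ by $\sum_{k=1}^Ka^k\eta^k$ in the definition of $J(u)$. The result is a continuous function of $(\nu^0,\dots,\nu^K)$. By the Cauchy–Schwarz inequality, the replacement changes $J(u)$ and each $J_n(u)$ by at most $c(1+|u|)a^K$ in $L^1$, with $c$ independent of $n$ and $K$. Convergence in law and Fatou's lemma give $\mathbb E|J(u)|\le2c(1+|u|)a^K$ for every $K$.

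Thus $J(u)=0$ almost surely. By continuity in $u$ and stationarity, almost surely,

$$
\psi_{k+1}\nabla\varphi_k=\varphi_k\nabla\psi_{k+1}\quad\text{on }\mathbb R^D\text{ for all }k.\tag{12}
$$

*Step 3: the characteristic functions have no zeros.* Let $\rho_k\in(0,\infty]$ be the distance from the origin to the nearest zero of $\varphi_k\psi_{k+1}$. By (12), the ratio $\varphi_k/\psi_{k+1}$ is constant on the open ball of radius $\rho_k$. Hence $\varphi_k=\psi_{k+1}$ on this ball and on its closure. It follows that $\rho_k$ is also the distance to the nearest zero of $\psi_{k+1}$ alone.

On the other hand, (6) gives

$$
\psi_{k+1}(u)=\varphi_{k+1}(au)\,\psi_{k+2}(au).
$$

Therefore $\rho_k=\sqrt2\,\rho_{k+1}$. The two variables are positive and have the same distribution, so both are infinite almost surely. We conclude that

$$
\varphi_k(u)=\varphi_{k+1}(u/\sqrt2)^2\quad\text{for all }u\text{ and }k.\tag{13}
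$$

*Step 4: the limit is Gaussian and nonrandom.* By (13), all the $\nu^k$ have the same covariance matrix $\Sigma$. Moreover, $\nu^0=\mathcal K^k\nu^k$, where $\mathcal K^k\nu$ is the law of $2^{-k/2}$ times the sum of $2^k$ independent draws from $\nu$.

Let $\operatorname{dist}$ metrize weak convergence. By stationarity,

$$
\operatorname{dist}\big(\nu^0,\mathcal N(0,\Sigma)\big)=\operatorname{dist}\big(\mathcal K^k\nu^k,\mathcal N(0,\Sigma(\nu^k))\big)\overset{\rm law}{=}\operatorname{dist}\big(\mathcal K^k\nu^0,\mathcal N(0,\Sigma(\nu^0))\big).
$$

The right side tends to zero almost surely by the ordinary central limit theorem. Hence $\nu^0=\mathcal N(0,\Sigma)$.

The second condition of Definition 1 passes to the limit with $\delta=0$. Since $\chi(\nu^1)=\chi(\nu^0)$, it reads $\mathbb E|\chi(\nu^0)|^2\le|\mathbb E\chi(\nu^0)|^2$. Thus $\Sigma$ is nonrandom.

*Step 5: covariance and entropy.* Uniform integrability gives $\mathbb E\Sigma(\nu_n)\to\Sigma$, and smoothness gives $\Sigma\ge\tau I$. By the Skorokhod representation, we may assume that $\nu_n^0\to\mathcal N(0,\Sigma)$ almost surely.

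The characteristic functions are dominated by $e^{-\tau|u|^2/2}$, so the densities $p_n$ converge pointwise. They are bounded by $\kappa=(2\pi\tau)^{-D/2}$. The integrand in

$$
h(\nu^0_n)+\log\kappa=\int p_n\log(\kappa/p_n)
$$

is therefore nonnegative. Fatou's lemma gives

$$
\tfrac12\log\det(2\pi e\Sigma)\le\liminf_n\mathbb Eh(\nu_n)\le\mathbb Eh(\nu_0).
$$

This proves the proposition. ∎

### 8.3 Proof of Lemma 5

We use the following result.

**Theorem (Leibman, 2005, Theorem 1).** *Let $T$ be an invertible measure preserving transformation of a probability space. For bounded measurable $f_1,\dots,f_r$, polynomials $p_1,\dots,p_r:\mathbb Z^\ell\to\mathbb Z$, and any Følner sequence $(\Pi_n)$ in $\mathbb Z^\ell$, the averages $|\Pi_n|^{-1}\sum_{v\in\Pi_n}\prod_if_i\circ T^{p_i(v)}$ converge in $L^1$.*

Interlacing two Følner sequences shows that the limit does not depend on the sequence.

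*Step 1: ergodic averages converge uniformly for most lags.* Let $F=\prod_{k=0}^Kf_k(\omega^k)$, where the $f_k$ are real, bounded and continuous. Put

$$
F_L=\prod_{k=0}^Kf_k\circ T^{kL},\qquad c(s,L)=\mathbb E[F_L\cdot F_L\circ T^s],\qquad\mathcal A_M f=\frac1M\sum_{s=1}^Mf\circ T^s.
$$

Apply the theorem with $\ell=2$ and the polynomials $kL$ and $s+kL$. Rectangles whose sides both tend to infinity form a Følner sequence. Hence there is a number $\bar c$ with the following property. For every $\epsilon>0$ there is $M_0$ such that the average of $c$ over any rectangle with both sides at least $M_0$ is within $\epsilon$ of $\bar c$.

Let $M,n\ge M_0$. Since

$$
\mathbb E(\mathcal A_MF_L)^2=\frac1{M^2}\sum_{s,s'=1}^Mc(s-s',L),
$$

the average of this quantity over $L\le n$ is a mean of such rectangle averages. It is thus within $\epsilon$ of $\bar c$. Letting $M\to\infty$ and using ergodicity shows that the average of $(\mathbb EF_L)^2$ over $L\le n$ is also within $\epsilon$ of $\bar c$. Therefore

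$$
\frac1n\sum_{L=1}^n\operatorname{Var}(\mathcal A_MF_L)\le2\epsilon\qquad\text{for all }M,n\ge M_0.\tag{14}
$$

*Step 2: selection of the lags.* Let $\mu$ be the law of $\omega$. Choose a countable family of bounded continuous functions such that every bounded measurable function is the $L^2(\mu)$ limit of a uniformly bounded sequence from the family. The products $F$ formed from this family span a dense subspace of $L^2$ under any joint law whose marginals all equal $\mu$. List these products as $F^1,F^2,\dots$, with each appearing infinitely often.

Let $\alpha>0$ be the lower density of $\Lambda$. By (14) and Markov's inequality, there is $M_j$ such that

$$
\Lambda_j=\big\{L:\operatorname{Var}(\mathcal A_{M_j}F^j_L)>2^{-j}\big\}
$$

has upper density at most $\alpha2^{-j-1}$. We can therefore choose $L_i\ge i$ in $\Lambda\setminus(\Lambda_1\cup\dots\cup\Lambda_i)$. The laws of $(T^{kL_i}\omega)_k$ have fixed marginals and so are tight. Pass to a convergent subsequence.

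In the limit, $\operatorname{Var}(\mathcal A_{M_j}F^j)\le2^{-j}$ for every $j$, where the average now uses the simultaneous time shift. Let $\mathcal I$ be the invariant $\sigma$-field of this shift. Then

$$
\operatorname{Var}\big(\mathbb E[F^j\mid\mathcal I]\big)\le\operatorname{Var}(\mathcal A_{M_j}F^j)\le2^{-j}.
$$

Each product appears infinitely often, so its conditional expectation is constant. By density, $\mathcal I$ is trivial. ∎

### 8.4 Proof of Lemma 6

We use a martingale approximation as in Gordin (1969). Let $W=Y-\bar Y$ and $\mathcal F_s=\sigma(Y_{\le s})$. Then

$$
W_0=\sum_{j\ge0}\big(\mathbb E[Y_0\mid\mathcal F_{-j}]-\mathbb E[Y_0\mid\mathcal F_{-j-1}]\big)\quad\text{in }L^2.
$$

Fix $\epsilon>0$. Keep finitely many terms, truncate each, and subtract its conditional mean given $\mathcal F_{-j-1}$. This gives

$$
W_0=\sum_{j=0}^K\zeta_j+w,\qquad\|w\|_2\le\epsilon,
$$

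where $\zeta_j$ is bounded and $\mathcal F_{-j}$-measurable, and $\mathbb E[\zeta_j\mid\mathcal F_{-j-1}]=0$.

Each sequence $(\zeta_j\circ T^t)_t$ is a bounded martingale difference sequence. The coefficients of any $U\in\mathcal U$ have $\ell^2$ norm one. By the Azuma–Hoeffding inequality, the filtered sequences have fourth moments that are bounded uniformly in $U$. The filtered remainder has $L^2$ norm at most $\epsilon$, because $U$ is all-pass. Since $\epsilon$ is arbitrary, the squares $|(UW)_0|^2$ are uniformly integrable. ∎
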